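\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\emph{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{{\rm d}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Nl}{\mathcal{N}_{\rm loc}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bb}{\mathfrak{b}}

\begin{document}

\title[Multi-bubble solutions for gKdV]{Infinite time multi-bubble blow-up for the mass-critical gKdV equation: existence and classification of the signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
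For the mass-critical generalized Korteweg-de Vries equation, we consider global solutions that converge in $H^1$ to a sum of $K$ decoupled bubbles whose scales are asymptotically proportional to one non-increasing function tending to zero. We prove that such a solution with signs $\sigma_1,\dots,\sigma_K$, read from left to right, exists if and only if $K$ is even and $\sigma_{2i}=-\sigma_{2i-1}$ for all $i$. Existence for $K=2$ is due to Lan and Yuan. The proof derives the laws of the bubbles from localized conservation laws, with no refined approximate solution.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
We study the mass-critical generalized Korteweg-de Vries (gKdV) equation
\begin{equation}\label{gkdv}
\partial_tu+\partial_x(\partial_x^2u+u^5)=0,\quad (t,x)\in[0,\infty)\times\RR .
\end{equation}
It is locally well-posed in $H^1$, and a solution continues as long as its $H^1$ norm stays bounded \cite{KPV}. The flow preserves the mass $\int u^2$ and the energy $E(u)=\frac12\int(\partial_xu)^2-\frac16\int u^6$. It also commutes with the scaling $u\mapsto\lambda^{1/2}u(\lambda^3t,\lambda x)$. The ground state $Q(y)=(3\,\mathrm{sech}^2(2y))^{1/4}$ solves $Q''+Q^5=Q$.

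Lan and Yuan \cite{LY1} constructed a global solution that behaves as two bubbles of opposite signs, concentrating at the scale $\log^{-1/6}t$. They left open the cases of more bubbles and of other signs. We treat both questions in the following class, which contains their solution.

\begin{definition}\label{def:mb}
Let $K\ge1$ and $\vec\sigma\in\{-1,1\}^K$. A solution $u\in C([0,\infty);H^1)$ of \eqref{gkdv} is an \emph{infinite time multi-bubble with signs $\vec\sigma$} if there are a non-increasing function $\lambda(t)>0$, constants $\ell_k>0$ and functions $\lambda_k(t),x_k(t)$ such that, as $t\to\infty$,
\[
\lambda\to0,\qquad \frac{\lambda_k}{\lambda}\to\ell_k,\qquad \frac{x_{k+1}-x_k}{\lambda}\to+\infty,
\]
\begin{equation}\label{conv}
\bigg\|u(t)-\sum_{k=1}^K\frac{\sigma_k}{\lambda_k^{1/2}(t)}\,Q\Big(\frac{\cdot-x_k(t)}{\lambda_k(t)}\Big)\bigg\|_{H^1}\to0 .
\end{equation}
\end{definition}

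\begin{theorem}\label{thm}
An infinite time multi-bubble with signs $\vec\sigma$ exists if and only if
\begin{equation}\label{signs}
K\ \text{is even}\quad\text{and}\quad\sigma_{k+1}=-\sigma_k\ \text{for all odd }k .
\end{equation}
More precisely, the following holds.
\begin{enumerate}
\item \emph{Existence.} Assume \eqref{signs}, and let $\ell_1=\ell_2>\ell_3=\ell_4>\dots>\ell_{K-1}=\ell_K>0$. There is a solution for which the norm in \eqref{conv} is $O(t^{-1})$ and, for all odd $k$,
\begin{gather*}
\lambda_k(t)=\lambda_{k+1}(t)=\frac{\ell_k+O(\log^{-1/4}t)}{\log^{1/6}t},\qquad
x_k(t)=\big(\ell_k^{-2}+O(\log^{-1/8}t)\big)\,t\log^{1/3}t,\\
x_{k+1}(t)-x_k(t)=(2\ell_k+o(1))\log^{5/6}t .
\end{gather*}
\item \emph{Necessity.} Every infinite time multi-bubble satisfies \eqref{signs}. Moreover, $\ell_{k+1}=\ell_k$ for all odd $k$, and $E(u)=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $K=2$ and $\ell_1=1$, part (i) is the main theorem of \cite{LY1}. Part (ii) rules out two bubbles of the same sign, which was suggested in \cite{LY1} by a formal ODE, as well as every odd number of bubbles. It assumes no particular blow-up rate, no rate of convergence and no upper bound on the distances.
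\end{remark}

\begin{remark}
The proof of (ii) uses that the scales are comparable and that $\lambda$ is monotone, and we make no claim outside Definition~\ref{def:mb}. We also do not prove that $\log^{-1/6}t$ is the only possible rate, or decide whether two different pairs can share the same $\ell_k$.
\end{remark}

\subsection{Previous results}
The dynamics near one soliton, the minimal mass solution and exotic blow-up rates were described by Martel-Merle-Rapha\"el \cite{MMR1,MMR2,MMR3}. See \cite{MP} for recent progress. Combet-Martel \cite{CM2} constructed \emph{finite time} blow-up solutions with any number of bubbles and any signs. For the two-dimensional mass-critical NLS equation, Martel-Rapha\"el \cite{MR} obtained infinite time blow-up with any number $K\ge2$ of bubbles. Theorem~\ref{thm} shows that infinite time blow-up for \eqref{gkdv} is more rigid than either situation.

The closest works are \cite{LY1} and its sequel \cite{LY2}. In the latter, Lan and Yuan construct three-solitons with signs $(+,-,-)$ and logarithmic distances. Those solutions are bounded in $H^1$, so they do not conflict with (ii). Strongly interacting two-solitons for non-critical gKdV equations were studied by Nguyen \cite{Ng} and Jendrej \cite{Je}.

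\subsection{A roadmap of the proof}
Let $p_k$ be the excess of mass at the $k$-th bubble. Two facts drive the proof.

First, the conservation of $\int u$ expresses $p_k$ through the time derivatives of $\lambda_1,\dots,\lambda_k$ (Lemma~\ref{le:L1}). The test function comes from Martel-Merle \cite{MM} and \cite{MMR1}, and was adapted to two bubbles in \cite{LY1}.

Second, each gap between two bubbles carries an almost increasing quantity. It is the mass to the left of the gap if the two signs differ, and the energy to the left of the gap if they agree (Lemma~\ref{le:narrow}). For gaps that grow linearly, both are almost increasing, as in Kato \cite{Kato}, Martel-Merle-Tsai \cite{MMT} and Martel \cite{Ma}. Replacing a refined ansatz by corrected localized conserved quantities is an idea taken from \cite{Je,JKL}.

For (i), these facts give a closed system for each pair, which has the solution found in \cite{LY1}. The remainder is controlled by the conservation laws alone. We conclude by the backward construction and topological argument of \cite{CMM,MR}.

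For (ii), set $\Omega_k=\sum_{j\le k}\sigma_j\ell_j^{1/2}$. Formally, the energy to the left of the $k$-th gap is a positive multiple of $-\Omega_k^2\dot\lambda$. If this energy increases and $\Omega_k\neq0$, then $\lambda$ is concave, which is impossible for a positive function tending to $0$ at infinity. Section~\ref{S:nec} turns this into a proof.

\subsection{Notation and conventions}
We write $(\cdot,\cdot)$ for the $L^2$ scalar product, and set
\[
\Lambda f=\tfrac12f+yf',\quad \mathcal Lf=-f''+f-5Q^4f,\quad c_Q=12^{1/4},\quad m_0=\tfrac14{\textstyle\int} Q,\quad \alpha=\frac{2c_Q^2}{m_0^2}.
\]
We have $Q(y)=c_Qe^{-|y|}(1+O(e^{-4|y|}))$, $\int e^yQ^5=2c_Q$, $E(Q)=0$, $(\Lambda Q,Q)=0$ and $\mathcal L\Lambda Q=-2Q$. We use the coercivity estimate \cite[Lemma 2.1]{MMR1}
\begin{equation}\label{coer}
(f,Q^3)=(f,Q')=0\ \Longrightarrow\ (\mathcal Lf,f)\gtrsim\|f\|_{H^1}^2 .
\end{equation}
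The function $\rho(y)=\int_y^\infty\Lambda Q$ satisfies $\rho(-\infty)=-2m_0$, $(\Lambda Q,\rho)=2m_0^2$ and $(Q',\rho)=0$, and $\rho+m_0$ is odd.

Computations are made for smooth solutions. The resulting inequalities extend to $H^1$ solutions, in integrated form, by approximation.

\section{Modulation and localized conservation laws}\label{S:laws}

\subsection{Decomposition of the solution}
Given $x_1<\dots<x_K$ and scales $\lambda_k$ comparable to a reference scale $\lambda$, we set
\begin{gather*}
y_k=\frac{x-x_k}{\lambda_k},\quad w_k=\lambda_k^{1/2},\quad Q_k=w_k^{-1}Q(y_k),\quad R_k=\sigma_kQ_k,\quad R=\sum_kR_k,\\
\e=u-R,\quad p_k=2(\e,R_k),\quad z_k=\frac{x_{k+1}-x_k}{\max(\lambda_k,\lambda_{k+1})},\quad \delta=\sum_{k<K}e^{-z_k},\\
\N^2=\|\e\|_{L^2}^2+\lambda^2\|\partial_x\e\|_{L^2}^2,\qquad \Nl^2=\sum_k\int\e^2e^{-|y_k|/2}\dd x .
\end{gather*}
We put $z_0=z_K=\infty$. To work \emph{in units $\lambda_k=1$} means to rescale the solution so that $\lambda_k=1$ at the time considered. In such units, for $i\ne j$,
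\[
Q_iQ_j\lesssim\delta,\qquad (Q_i,Q_j)\lesssim\delta|\log\delta|,\qquad \Big|R^5-\sum_jR_j^5\Big|\lesssim\delta\sum_jQ_j^3 .
\]
Polynomial weights in $y_i,y_j$ only add powers of $|\log\delta|$ to the first two bounds.

Suppose that $\N+\delta$ is small. Since $(\Lambda Q,Q^3)\neq0$, the Implicit Function Theorem allows us to move the parameters by $O(\Nl)$ in these units, in a unique way, so that
\begin{equation}\label{orth}
(\e,Q^3(y_k))=(\e,Q'(y_k))=0\quad\text{for all }k .
\end{equation}
The new parameters are $C^1$ in time (compare \cite[Lemma 2.5]{MMR1}). We have
\[
\partial_tR_k+\partial_x(\partial_x^2R_k+R_k^5)=-\M_k,\qquad
\M_k=\frac{\sigma_k\dot\lambda_k}{\lambda_k^{3/2}}\Lambda Q(y_k)+(\dot x_k-\lambda_k^{-2})\partial_xR_k .
\]
Hence, for any test function $\psi(t,x)$,
\begin{equation}\label{test}
\frac{\dd}{\dd t}\int\e\psi=\int\e(\partial_t\psi+\partial_x^3\psi)+\int\Big(u^5-\sum_jR_j^5\Big)\partial_x\psi+\sum_j\int\M_j\psi .
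\end{equation}
Applying this to \eqref{orth} gives
\begin{equation}\label{mod}
\mm:=\sum_k\big(|\lambda_k^2\dot\lambda_k|+|\lambda_k^2\dot x_k-1|\big)\lesssim\Nl+\delta .
\end{equation}

In the rest of this section, $\ell_1\ge\dots\ge\ell_K>0$ are fixed, $\xi(t)>0$ satisfies $\dot\xi=(1+o(1))\lambda^{-2}$, and
\begin{equation}\label{frame}
\lambda+\xi^{-1}+\delta+\N+\|\e\|_{L^\infty}=o(1),\quad \lambda_k=(\ell_k+o(1))\lambda,\quad x_k=(\ell_k^{-2}+o(1))\xi .
\end{equation}
Here $o(1)$ tends to zero as $t\to\infty$, uniformly in the solutions considered.

The gap $k\in\{1,\dots,K\}$ is \emph{narrow} if $k<K$ and $\ell_k=\ell_{k+1}$, and \emph{wide} otherwise. The wide gaps split the bubbles into \emph{clusters}. Different clusters interact only through terms of size $\varpi=e^{-c\xi/\lambda}$, where $c>0$ may decrease from line to line. For a narrow gap we have $z_k=o(\xi/\lambda)$, and so $\varpi\le e^{-10z_k}$. We set $\mu_k=4(1-w_{k+1}/w_k)$ for such a gap, and $|\mu|=\max|\mu_k|=o(1)$.

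If $k<K$ is wide or $k=0$, we set $\phi_k=\Phi_k(x/\xi)$. Here $\Phi_k$ is smooth, decreases from $1$ to $0$, and $\Phi_k'$ is compactly supported in $(\ell_k^{-2},\ell_{k+1}^{-2})$, with $\ell_0^{-2}=0$. We also set $\phi_K=1$.

\subsection{The law of the scaling parameters}
Let $r\ge1$, and let $0\le\chi(t,x)\le1$ be a cut-off function with $\chi=0$ for $x\le x_k-Cr$ and $\chi=1$ for $x\ge x_k-r/C$. Assume that $|\partial_x^j\chi|\lesssim r^{-j}$ and $|\partial_t\chi|\lesssim\lambda^{-2}r^{-1}$. Set $J_k=\int\e\,\rho(y_k)\chi$, so that $|J_k|\lesssim r^{1/2}\|\e\|_{L^2}$.

\begin{lemma}\label{le:L1}
With $\mathcal E=1$, we have
\[
\sigma_k\dot J_k=-\frac{p_k}{\lambda_k^{5/2}}+4m_0^2\Big(\dot w_k+2\sigma_k\sum_{j<k}\sigma_j\chi(x_j)\dot w_j\Big)+\lambda^{-5/2}O\Big(\Nl^2+\delta+\Big(\frac\lambda r\Big)^{1/2}\mathcal E\Big).
\]
If $\chi=1-\phi_j$ with $j<k$, we may take $r=\xi$ and $\mathcal E=\|\e\|_{L^2(\operatorname{supp}\partial_x\chi)}+\varpi$. If in addition the gap $k$ is narrow, we may take $\mathcal E=\varpi$ in the formula for $\dot J_{k+1}-\dot J_k$.
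\end{lemma}

\begin{proof}
We use \eqref{test} with $\psi=\rho(y_k)\chi$, in units $\lambda_k=1$. By the Cauchy-Schwarz inequality, the terms containing a derivative of $\chi$ are $O((\lambda/r)^{1/2}\mathcal E)$. In the last case of the statement, they cancel in the difference up to $O(\varpi)$.

Since $\rho'=-\Lambda Q$, and by \eqref{mod}, the rest of the first two integrals in \eqref{test} equals
\[
(\e,\mathcal L\Lambda Q(y_k))+O(\Nl^2+\delta)=-\sigma_kp_k+O(\Nl^2+\delta),
\]
up to the same cut-off error.

Next, $\int\M_k\rho(y_k)=4m_0^2\sigma_k\dot w_k$ and $\int\M_j=-4m_0\sigma_j\dot w_j$. Near $x_j$, the function $\psi$ is close to $-2m_0\chi(x_j)$ if $j<k$, and to $0$ if $j>k$. Replacing $\psi$ by these values costs $O(\mm\delta^{1/2}+\mathcal E\lambda/r)$. The formula follows.
\end{proof}

\subsection{Wide gaps}
For a solution $f$ of \eqref{gkdv} and a weight $\phi(t,x)$ with $\omega=-\partial_x\phi$, we recall the identities (see \cite{Kato,Ma})
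\begin{align*}
\frac{\dd}{\dd t}\int\phi f^2&=\mathcal F_0[f]:=\int\big(3f_x^2-\tfrac53f^6\big)\omega+f^2(\phi_t-\omega_{xx}),\\
\frac{\dd}{\dd t}\int\phi\big(f_x^2-\tfrac13f^6\big)&=\mathcal F_1[f]:=\int\big((f_{xx}+f^5)^2+2f_{xx}^2-10f^4f_x^2\big)\omega\\
&\hspace{2cm}+\int f_x^2(\phi_t-\omega_{xx})-\tfrac13f^6\phi_t .
\end{align*}
If $k$ is wide or $k=0$, we set
\[
M_k=\int\phi_ku^2-k\|Q\|_{L^2}^2,\qquad H_k=M_k+\int\phi_k\big(u_x^2-\tfrac13u^6\big).
\]

\begin{lemma}\label{le:wide}
Let $\mathcal R=|\mu||p|+\delta+|\mu|\delta|\log\delta|+\varpi$.
\begin{enumerate}
\item \emph{Monotonicity.} Both $\dot M_k$ and $\lambda^2\dot H_k$ are at least $-C\xi^{-3}(\N^2+\varpi)$.
\item \emph{Coercivity.} There are positive coefficients $a_k,a_k'\sim1$ such that
\[
\N^2\le\sum_{k\ \rm wide}(a_k\lambda^2H_k+a_k'M_k)+C\mathcal R .
\]
Moreover, $\lambda^2|H_k|\lesssim\sum_{j\ \rm wide}|M_j|+\N^2+\mathcal R$ for wide $k$.
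\end{enumerate}
\end{lemma}

\begin{proof}
Proof of (i). On the support of $\omega$, we have $|u|=o(1)$ and $\partial_t\phi_k\gtrsim\lambda^{-2}\omega$. Thus the negative nonlinear terms of $\mathcal F_0[u]$ and of $\mathcal F_0[u]+\mathcal F_1[u]$ are absorbed by the terms containing $\partial_t\phi_k$. It remains to use $|\omega_{xx}|\lesssim\xi^{-3}$.

Proof of (ii). Consider a cluster $k'<j\le k$. Let $\psi=\phi_k-\phi_{k'}$, or $\psi=\phi_k$ if $k'=0$. Set
\[
D_k=\int\psi\big(\lambda_k^2(u_x^2-\tfrac13u^6)+u^2\big)-(k-k')\|Q\|_{L^2}^2 .
\]
In units $\lambda_k=1$, we have $-\partial_x^2R_j+R_j-R_j^5=O(|\mu|)R_j$ in the cluster. Since $E(Q)=0$, expanding $u=R+\e$ gives
\[
D_k=\int\psi\,(\e_x^2+\e^2-5R^4\e^2)+o(\N^2)+O(\mathcal R).
\]
This proves the last assertion. By \eqref{coer}, \eqref{orth} and the usual localization around each bubble, the integral is at least $c\int\psi(\e_x^2+\e^2)-o(\N^2)$. The functions $\psi$ sum to $1$. Hence, in the original variables, $\sum_k\lambda_k^2D_k\ge\lambda^2(c\N^2-C\mathcal R)$.

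Let $k^+$ be the wide gap following $k$, with $\lambda_{K^+}=0$. Summation by parts gives
\[
\sum_k\lambda_k^2D_k=\sum_{k\ \rm wide}(\lambda_k^4-\lambda_{k^+}^4)(H_k-M_k)+(\lambda_k^2-\lambda_{k^+}^2)M_k .
\]
Since $\ell_k>\ell_{k^+}$ and $\lambda$ is small, this proves (ii).
\end{proof}

\subsection{Narrow gaps}
Let $k$ be narrow. Let $A$ and $B$ be the sums of the $R_j$ of its cluster with $j\le k$ and with $j>k$, respectively. Set $h=u-A-B$ and $\zeta=\frac12(x_k+x_{k+1})$. Set also
\[
\theta=\begin{cases}0&\text{if }\sigma_{k+1}=-\sigma_k,\\ 1&\text{if }\sigma_{k+1}=\sigma_k,\end{cases}\qquad \mathfrak c(f)=\theta\big(f_x^2-\tfrac13f^6\big)+f^2 .
\]
For a weight $\phi=\Phi((x-\zeta)/r)$ decreasing from $1$ to $0$, we define
\[
Y_k=\int\mathfrak c(A+h)-\int(1-\phi)\,\mathfrak c(h)-k\|Q\|_{L^2}^2 .
\]

\begin{lemma}\label{le:narrow}
The following estimates hold.
\begin{enumerate}
\item \emph{Monotonicity.} Let $n\ge1$. Take $r=\lambda_k$ and $\Phi'$ proportional to $-\mathrm{sech}^\beta$, with $\beta\in(1,2)$ close enough to $2$. Then
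\[
\lambda^{3+2\theta}\dot Y_k\ge e^{-(1+o(1))z_k}-(\N+\delta)^n .
\]
\item \emph{Asymptotic.} Let $\theta=0$. Take $r=\frac14(x_{k+1}-x_k)$ and $\Phi'$ smooth and supported in $[-1,1]$. If $\delta\lesssim e^{-z_k}$ and $\N+|\mu|\le e^{-z_k/4}$, then
\[
\lambda_k^3\dot Y_k=4c_Q^2e^{-z_k}+O\big(z_k^{-1}(\N^2+e^{-z_k})\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1.} General computation. Let $z=z_k$ and $v=A+h$. Then
\[
v_t+(v_{xx}+v^5)_x=-g_B,\qquad h_t+(h_{xx}+h^5)_x=-g_A-g_B,
\]
where, summing over the bubbles of $A$ or of $B$,
\[
g_A=\Big(v^5-h^5-\sum_AR_j^5\Big)_x-\sum_A\M_j,\qquad g_B=\Big(u^5-v^5-\sum_BR_j^5\Big)_x-\sum_B\M_j .
\]
We multiply $Y_k$ by the value $\kappa$ of $\lambda_k^{2\theta}$ at the given time, and pass to units $\lambda_k=1$. The density becomes $\theta(f_x^2-\frac13f^6)+\kappa f^2$, and \eqref{frame} gives $\|\e\|_{L^\infty}^4=o(\kappa)$.

The function $h-\e$ is the sum of the bubbles of the other clusters. It contributes $O(\varpi)=O(e^{-10z})$ to the integrals below, and we omit these terms.

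Let $\nabla_\psi f=2(-\theta(\psi f_x)_x-\theta\psi f^5+\kappa\psi f)$, and let $\mathcal F=\kappa\mathcal F_0[h]+\theta\mathcal F_1[h]$, computed with the weight $\phi$. The two equations above give
\begin{equation}\label{dY}
\dot Y_k=\mathcal F-(\nabla_1v-\nabla_1h,g_B)-(\nabla_\phi h,g_B)+(\nabla_{1-\phi}h,g_A).
\end{equation}
Set $\hat A=\sum_A(1+|y_j|)Q_j$, define $\hat B$ in the same way, and let $\varsigma=\N+\delta^{1/2}$. Expanding the fifth powers and using \eqref{mod}, we find
\begin{equation}\label{gAB}
|g_A|\lesssim(|h|+|h_x|+\varsigma)\hat A,\qquad |g_B-5(A^4B)_x|\lesssim(|h|+|h_x|+\varsigma)\hat B .
\end{equation}
By the equation of $Q$,
\[
\nabla_1v-\nabla_1h=2\sum_A(\kappa-\theta\lambda_j^{-2})R_j+O\big((|h|+\delta)\hat A\big).
\]
Moreover, $\|\hat A\hat B\|_{L^1\cap L^\infty}\le e^{-(1-o(1))z}$. We gain a further factor $\delta^{1/2}$ for every pair of bubbles other than $(k,k+1)$. Therefore
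\begin{equation}\label{force}
-(\nabla_1v-\nabla_1h,g_B)=2(\kappa-\theta)\int(R_k^5)_xR_{k+1}+O\big(\varsigma e^{-(1-o(1))z}\big).
\end{equation}
From the asymptotics of $Q$,
\begin{equation}\label{force2}
\int(R_k^5)_xR_{k+1}=-2c_Q^2\sigma_k\sigma_{k+1}e^{-(x_{k+1}-x_k)/\lambda_{k+1}}\big(1+O(|\mu|+e^{-z})\big).
\end{equation}
If $\theta=0$ then $\kappa-\theta=1$, and if $\theta=1$ then $\kappa-\theta=-1+o(1)$. In both cases, the main term in \eqref{force} is positive.

\textbf{Step 2.} Proof of (ii). All derivatives of $\phi$ are $O(z^{-1})$, so $|\mathcal F|\lesssim z^{-1}\N^2$. Also, $\phi\hat B+(1-\phi)\hat A$ is $O(e^{-z/5})$ in $L^2\cap L^\infty$. By \eqref{gAB}, the last two terms of \eqref{dY} are thus $O(\N\varsigma e^{-z/5}+\N e^{-(1-o(1))z})$. We conclude with \eqref{force} and \eqref{force2}.

\textbf{Step 3.} Proof of (i). Write $\omega=W^2$, with $W$ proportional to $\mathrm{sech}^{\beta/2}(x-\zeta)$. For any $f$, we have $\int\omega f_x^2=\int(Wf)_x^2+\int WW''f^2$. Hence, with $\mathrm{sech}$ and $\tanh$ evaluated at $x-\zeta$,
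\[
\int3\omega f_x^2+(\omega-\omega_{xx})f^2\ge\int\omega\Big(1-\frac{\beta^2}4\tanh^2-\frac\beta2\,\mathrm{sech}^2\Big)f^2\ge\Big(1-\frac\beta2\Big)\int\omega f^2 .
\]
Since $|\omega_{xx}|\lesssim\omega$, the left-hand side is also at least $c\int\omega(f_x^2+f^2)$.

Next, $\phi_t=\omega(\dot\zeta+\dot\lambda_k(x-\zeta))$. Separating the region $|x-\zeta|>\mm^{-1/2}$, we obtain $\phi_t=(1+o(1))\omega+O(\mm^{n+1})$. We apply the above inequality to $h$ and to $h_x$, and absorb the nonlinear terms using $\|\e\|_{L^\infty}^4=o(\kappa)$. This gives
\[
\mathcal F\ge c\,\mathcal D-C\mm^{n+1},\qquad \mathcal D=\int\omega\big(\theta h_{xx}^2+\theta h_x^2+\kappa h^2\big).
\]

We have $\omega\lesssim\phi$ and $\phi^2/\omega\lesssim e^{-\beta(x-\zeta)}$. The Cauchy-Schwarz inequality and \eqref{gAB} yield
\[
|(\nabla_\phi h,g_B)|-\tfrac c4\mathcal D\lesssim\int e^{-\beta(x-\zeta)}g_B^2\lesssim\varsigma^2e^{-(\frac\beta2-o(1))z}+e^{-(2-\frac\beta2-o(1))z}.
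\]
Here we used $\beta<2$. The function $e^{-\beta(x-\zeta)}\hat B^2$ is concentrated near $x_{k+1}$, and $e^{-\beta(x-\zeta)}\hat A^8\hat B^2$ near $x_k$. The term $(\nabla_{1-\phi}h,g_A)$ is treated symmetrically.

Thus the remaining errors in \eqref{dY} are $O(e^{-(2-\beta/2-o(1))z}+\varsigma e^{-(\beta/2-o(1))z})$. If $\varsigma\le e^{-(2-\beta)z}$, they are negligible compared with the main term of \eqref{force}. Otherwise, $e^{-z}\le\varsigma^{1/(2-\beta)}$, and they are at most $\varsigma^{2n+2}$ for $\beta$ close to $2$. This proves (i).
\end{proof}

\section{Dynamics close to the multi-bubble solution}\label{S:ex}

In this section, $\vec\sigma$ and $(\ell_k)$ are as in Theorem~\ref{thm}(i). The narrow gaps are the odd ones. We set
\[
L=\log t,\quad \lambda=L^{-1/6},\quad \xi=tL^{1/3},\quad \nu=\frac1{tL},\quad \bb(z)=\Big(\frac{\alpha e^{-z}}{3z}\Big)^{1/2}.
\]

\subsection{Backwards uniform estimates}

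\begin{proposition}\label{prop:uni}
There is $T_0$ such that, for every $T>T_0$, equation \eqref{gkdv} has a solution on $[T_0,T]$ whose decomposition satisfies, uniformly in $T$ and for all odd $k$,
\begin{gather*}
\N\lesssim\nu,\qquad |\mu_k|\lesssim\nu L^{1/2},\qquad z_k=2L+O(\log L),\\
\lambda_k=(\ell_k+O(L^{-1/4}))\lambda,\qquad x_k=(\ell_k^{-2}+O(L^{-1/8}))\xi .
\end{gather*}
\end{proposition}

We attach corrected parameters to each pair $(k,k+1)$ with $k$ odd, and mostly omit the index $k$. Let $z=(x_{k+1}-x_k)/\lambda_k$ and $b=-Y_k/(2m_0^2)$, where $Y_k$ is as in Lemma~\ref{le:narrow}(ii). Define $J_k$ and $J_{k+1}$ with $\chi=1-\phi_{k-1}$. Let $\psi$ be the function with
\[
\partial_x\psi=\rho(y_{k+1})-\rho(y_k),\qquad \psi(t,+\infty)=0 .
\]
We set
\begin{gather*}
j_1=\frac{\sigma_kJ_k}{2m_0^2w_k},\qquad j_2=\frac{\sigma_k(J_{k+1}-J_k)}{m_0^2w_k},\qquad j_3=\frac{\sigma_k}{m_0^2w_k^3}\int\e\psi\chi,\\
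\tilde\lambda=\lambda_ke^{-j_1},\qquad \tilde\mu=\mu_k-j_2,\qquad \tilde z=z+j_3+5zj_1,\qquad \Xi=\frac{\tilde\lambda^3}{3\tilde z\,\bb(\tilde z)} .
\end{gather*}
When $z\sim L$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{j}
|j_2|\lesssim L^{1/2}\N,\qquad |j_1|+|j_3|\lesssim t^{3/5}\N .
\end{equation}
Finally, we define $\vec\eta\in\RR^K$ by
\[
\eta_k=L^{1/4}\Big(\frac\Xi t-1\Big),\qquad \eta_{k+1}=L^{1/8}\Big(\frac{\ell_k^2x_k}\xi-1\Big)\qquad(k\text{ odd}).
\]

\emph{Final data.} Let $|\vec\eta^{\,in}|\le2$. At $t=T$, we take $\lambda_k=\ell_k\lambda(T)$ for odd $k$. We choose $z$ and $x_k$ so that the formulas for $\vec\eta$, written with $(\lambda_k,z)$ in place of $(\tilde\lambda,\tilde z)$, give $\vec\eta^{\,in}$. We then take $\mu_k=z\bb(z)$. Last, $\e(T)$ is the linear combination of the $3K$ functions $Q(y_j)$, $Q^3(y_j)$, $Q'(y_j)$ that satisfies \eqref{orth} and
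\[
p_k=-2m_0^2\bb(z),\qquad p_{k+1}=-p_k+2(Q_k,Q_{k+1})\qquad(k\text{ odd}).
\]
It exists because these functions are uniformly linearly independent, and it satisfies $\N(T)\lesssim\bb(z)\sim\nu L^{-1/2}$.

\subsection{Bootstrap bounds}
We assume that on an interval $[t_*,T]$, with $t_*\ge T_0$, every pair satisfies
\begin{equation}\label{boot}
\begin{gathered}
\N+|\mu|\le t^{-1},\qquad L\le z\le3L,\qquad \Big|\frac{\tilde\lambda}{\ell_k\lambda}-1\Big|\le L^{-1/5},\\
\Big|\frac b{\bb(\tilde z)}-1\Big|+\Big|\frac{\tilde\mu}{b\tilde z}-1\Big|\le L^{-1/3},\qquad |\vec\eta|\le1 .
\end{gathered}
\end{equation}
Then \eqref{frame} holds, $|\tilde z-z|+|z_k-z|+|j_1|\lesssim t^{-1/3}$, and
\begin{equation}\label{sizes}
z=2L+O(\log L),\qquad e^{-z}\sim\delta\sim\nu^2,\qquad b\sim\nu L^{-1/2},\qquad \tilde\mu\sim\nu L^{1/2}.
\end{equation}
Expanding the masses, we find $M_0=O(\N^2+\varpi)$ and, for odd $k$,
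\begin{equation}\label{masses}
\begin{aligned}
Y_k-M_{k-1}&=p_k+O(\N^2+\varpi),\\
M_{k+1}-M_{k-1}&=p_k+p_{k+1}-2(Q_k,Q_{k+1})+O(\N^2+\varpi),
\end{aligned}
\end{equation}
where $(Q_k,Q_{k+1})=c_Q^2ze^{-z}+O(\nu^2)$.

At $t=T$, the choice of data, \eqref{j}, \eqref{masses} and Lemma~\ref{le:wide}(ii) give
\begin{equation}\label{final}
\begin{gathered}
\sum_{k\ \rm wide}(|M_k|+\lambda^2|H_k|)\lesssim\nu^2,\qquad |\tilde\mu-b\tilde z|\lesssim\nu,\\
\Big|\frac b{\bb(\tilde z)}-1\Big|+\Big|\frac{\tilde\lambda}{\ell_k\lambda}-1\Big|+|\vec\eta-\vec\eta^{\,in}|\lesssim T^{-1/4}.
\end{gathered}
\end{equation}
In particular, all bounds in \eqref{boot} except the last one hold strictly at $t=T$.

\begin{lemma}[Control of the remainder]\label{le:eps}
On $[t_*,T]$, we have
\[
\N\lesssim\nu,\quad |\mu|\lesssim\nu L^{1/2},\quad p_k=-2m_0^2b+O(\nu^2),\quad p_k+p_{k+1}=2c_Q^2ze^{-z}+O(\nu^2).
\]
\end{lemma}

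\begin{proof}
Integrating Lemma~\ref{le:wide}(i) on $[t,T]$ and using \eqref{final}, we get $M_k\le C\nu^2$ and $\lambda^2H_k\le C\nu^2$ for wide $k$. Let $S=\N^2+\sum_{k\ \rm wide}|M_k|$. Since the coefficients in Lemma~\ref{le:wide}(ii) are positive, we obtain $S\lesssim\nu^2+|\mu||p|$.

By \eqref{j}, \eqref{sizes} and \eqref{masses}, we have $|\mu|\lesssim L^{1/2}(\nu+\N)$ and $|p|\lesssim\nu L^{-1/2}+S$. Hence $S\lesssim\nu^2+\nu\N+|\mu|S$, and so $S\lesssim\nu^2$. The other estimates follow from \eqref{masses}.
\end{proof}

\begin{lemma}[Control of the parameters]\label{le:ode}
With the notation $f'=\lambda_k^3\dot f$, we have
\begin{align*}
b'&=-\alpha e^{-\tilde z}+O(\nu^2L^{-1}),& \tilde\lambda'/\tilde\lambda&=-b+O(t^{-4/3}),\\
\tilde\mu'&=-\alpha\tilde ze^{-\tilde z}+O(\nu^2L^{1/2}),& \tilde z'&=\tilde\mu+5b\tilde z+O(\nu).
\end{align*}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Estimates on $(b,\tilde\lambda,\tilde\mu)$. The first estimate is Lemma~\ref{le:narrow}(ii). We have $\mm\lesssim\nu$, and $\chi(x_j)=0$ for $j<k$. Thus Lemmas~\ref{le:L1} and~\ref{le:eps} give
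\begin{equation}\label{j1}
j_1'=\lambda_k'/\lambda_k+b+O(t^{-4/3}),
\end{equation}
which is the second estimate. Since $|\mu||p|\lesssim\nu^2$, they also give
\[
\sigma_k(\dot J_{k+1}-\dot J_k)=\lambda_k^{-5/2}\big(p_k+p_{k+1}+O(\nu^2)\big)+4m_0^2(\dot w_k-\dot w_{k+1}).
\]
This means that $(w_k\tilde\mu)'=w_k(-\alpha ze^{-z}+O(\nu^2))$. The third estimate follows, because $\mm\tilde\mu\lesssim\nu^2L^{1/2}$.

\textbf{Step 2.} Estimate on $\tilde z$. We use \eqref{test} with the test function $\psi\chi$, in units $\lambda_k=1$. We have $|\psi|\lesssim z$, $|\psi-2m_0z|\lesssim1+|y_k|$ and $|\psi|\lesssim1+|y_{k+1}|$. Therefore
\[
\sum_j\int\M_j\psi\chi=2m_0z\int\M_k+O(\nu)=-4m_0^2\sigma_kz\lambda_k'/\lambda_k+O(\nu).
\]
Since $y\Lambda Q$ is odd, the function $\partial_t\psi-\dot x_k\rho(y_k)+\dot x_{k+1}\rho(y_{k+1})$ is $O(\mm)$ and is localized at the two bubbles. Hence
\[
\int\e\chi\,\partial_t\psi=-\int\e\chi\,\partial_x\psi+O\big((\mm+|\mu|)t^{3/5}\N\big)=-\sigma_km_0^2j_2+O(\nu).
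\]
The other terms in \eqref{test} are $O(\nu)$. Indeed, $\partial_x^3\psi$ is localized, $\partial_x\psi$ is bounded, $\|u^5-\sum R_j^5\|_{L^1}\lesssim\N+\delta$, and a derivative of $\chi$ gains a factor $\xi^{-1/2}$. We have shown that
\[
j_3'=-j_2-4z\lambda_k'/\lambda_k+O(\nu).
\]
By \eqref{mod}, we also have $z'=\mu_k-z\lambda_k'/\lambda_k+O(\nu)$. Adding these two estimates and using \eqref{j1}, we obtain $\tilde z'=\tilde\mu+5bz+5z'j_1+O(\nu)$. Since $z'j_1=O(\nu)$, the proof is complete.
\end{proof}

\subsection{End of the proof of Proposition~\ref{prop:uni}}
\textbf{Step 1.} Closing the estimates other than $\vec\eta$. The bounds on $\N$, $\mu$ and $z$ in \eqref{boot} are strictly improved by Lemma~\ref{le:eps} and \eqref{sizes}.

By Lemma~\ref{le:ode}, $(\tilde\mu-b\tilde z)'=O(\nu^2L^{1/2})$. We integrate on $[t,T]$, using $\lambda_k^{-3}\sim L^{1/2}$ and \eqref{final}. This gives
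\[
\tilde\mu=b\tilde z+O(\nu),\qquad\text{and so}\qquad \tilde z'=6b\tilde z\,(1+O(L^{-1/2})).
\]
It follows that
\[
\big(b^2-\bb^2(\tilde z)\big)'=-2\alpha be^{-\tilde z}+\frac{\alpha e^{-\tilde z}}{3\tilde z}\,6b\tilde z+O(\nu^3L^{-1})=O(\nu^3L^{-1}).
\]
Integrating again, we get $b=\bb(\tilde z)(1+O(L^{-1/2}))$. Consequently,
\[
\frac{\dd}{\dd t}\log\tilde\lambda=-\frac{1+O(L^{-1/2})}{3\tilde z\,\Xi}=-\frac{1+O(L^{-1/4})}{6tL},
\]
and thus $\tilde\lambda=(\ell_k+O(L^{-1/4}))\lambda$. For $T_0$ large, all bounds in \eqref{boot} except $|\vec\eta|\le1$ are strictly improved.

\textbf{Step 2.} Topological argument. By Step 1 and \eqref{mod},
\[
\dot\Xi=\frac{\Xi}{\lambda_k^3}\Big(\frac{\tilde z'}2+O(\nu)\Big)=1+O(L^{-1/2}),\qquad \ell_k^2\dot x_k=(1+O(L^{-1/4}))\dot\xi .
\]
Hence $t\frac{\dd}{\dd t}\vec\eta=-\vec\eta+O(L^{-1/8})$, and so $\frac{\dd}{\dd t}|\vec\eta|^2<0$ whenever $|\vec\eta|=1$.

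Suppose that no $\vec\eta^{\,in}$ gives \eqref{boot} on all of $[T_0,T]$. Let $t_*=T$ if $|\vec\eta(T)|\ge1$. Otherwise, let $[t_*,T]$ be the largest interval on which \eqref{boot} holds. By Step 1, $|\vec\eta(t_*)|\ge1$.

By the above transversality and the continuity of the flow, the map $\vec\eta^{\,in}\mapsto\vec\eta(t_*)/|\vec\eta(t_*)|$ is continuous from the closed ball of radius $2$ to the unit sphere. By \eqref{final}, its restriction to the boundary is close to $\vec\eta^{\,in}/2$, and so has degree one. This is impossible, and the proposition follows.\qed

\section{Compactness argument}

\begin{proof}[Proof of Theorem~\ref{thm}(i)]
We use the weak continuity of the flow \cite[Lemma 2.10]{CM1}. It states the following. If solutions $u_n$ are uniformly bounded in $H^1$ on $[T_0,T_1]$ and $u_n(T_0)\rightharpoonup u_0$ in $H^1$, then the solution $u$ with $u(T_0)=u_0$ exists on $[T_0,T_1]$, and $u_n(t)\rightharpoonup u(t)$ in $H^1$ for every $t\in[T_0,T_1]$.

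Let $u_n$ be given by Proposition~\ref{prop:uni} with $T=n$. After extraction, $u_n(T_0)$ converges weakly, and we obtain a solution $u$ on $[T_0,\infty)$. For fixed $t$, the parameters of $u_n(t)$ stay in a compact set, and we choose a limit point. It satisfies the bounds of Proposition~\ref{prop:uni}. By weak lower semicontinuity, $\|u(t)-R(t)\|_{H^1}\lesssim\nu/\lambda$.

Replacing $\lambda_{k+1}$ by $\lambda_k$ for odd $k$ changes $R$ by $O(|\mu|/\lambda)=O(t^{-1})$ in $H^1$. A translation in time completes the proof.
\end{proof}

\section{Necessity of the sign condition}\label{S:nec}

Let $u$ be an infinite time multi-bubble. All estimates below hold for large times, with constants that may depend on $u$.

\subsection{Preliminary estimates}
Let $\e^0$ be the remainder in \eqref{conv} and let $\Nl^0$ be its local norm. We have $\Nl^0\lesssim\lambda^{1/2}\|\e^0\|_{L^\infty}=o(\lambda^{1/2})$. We modulate so that \eqref{orth} holds.

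In rescaled units, $\e-\e^0$ is $O(\Nl^0)$ in $H^1$. Moreover, $(\e-\e^0,Q_k)=o(\Nl^0)$ because $(\Lambda Q,Q)=(Q',Q)=0$. The Poincar\'e inequality $\int f^2e^{-|y|/2}\lesssim\|f'\|_{L^2}^2+(f,Q)^2$ then gives $\Nl^0\lesssim o(\lambda)+|p|$. Hence
\begin{equation}\label{prel}
\|\e\|_{L^\infty}\to0,\qquad |p|+\Nl=o(\lambda^{1/2}),\qquad \lambda\|\partial_x\e\|_{L^2}+\Nl\lesssim o(\lambda)+|p| .
\end{equation}

We replace $\lambda(t)$ by the equivalent function $\sup_{t'\ge t}\lambda_1(t')/\ell_1$, which is continuous and non-increasing. We set $\xi=\int^t\lambda^{-2}\dd t$. By \eqref{mod}, $x_k=(\ell_k^{-2}+o(1))\xi$. Thus $\ell_1\ge\dots\ge\ell_K$, and \eqref{frame} holds.

We claim that
\begin{equation}\label{delta}
\delta\le\lambda^{1/3}.
\end{equation}
Indeed, in units $\lambda_k=1$, the identity \eqref{test} gives
\[
\dot p_k=2\int(R_k^5)_x(R_{k-1}+R_{k+1})+O(\Nl+\delta^{3/2}+\varpi),\qquad R_0=R_{K+1}=0 .
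\]
On a time interval of length $\lambda^3$, each $z_j$ and $\lambda_j$ varies by a factor $1+o(1)$. Integrating over such an interval and using \eqref{force2} and \eqref{prel}, we find for narrow $k$
\[
e^{-(1+o(1))z_k}\lesssim\lambda^{1/2}+\delta^{4/3}+e^{-(1-o(1))z_{k-1}} .
\]
For wide $k$, we have $e^{-z_k}\le\varpi$. By induction on $k$, $\delta\le(\lambda^{1/2}+\delta^{4/3})^{1-o(1)}$, which proves \eqref{delta}.

We now fix $\gamma=10^{-3}$ and set
\[
q=|p|+\delta^{1-\gamma}+\lambda\xi^{-3/2},\qquad P_k=\sum_{j\le k}p_j,\qquad \tilde P_k=\sum_{j\le k}\ell_j^{-2}p_j .
\]
Then $q\le\lambda^{1/4}$, and $\mathcal R+\delta|\log\delta|+\lambda^2\xi^{-2}=o(q)$.

For a narrow gap, let $\theta_k$ and $Y_k$ be as in Lemma~\ref{le:narrow}(i), with $n=230$. For a wide gap, let $\theta_k=1$ and $Y_k=H_k$. In all cases, set $X_k=\lambda^{2\theta_k}Y_k$. From now on, we use $\xi$ as the time variable.

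\begin{lemma}\label{le:X}
We have
\begin{gather}
\Nl^2=o(q),\qquad \N^2\lesssim\sum_{k\ \rm wide}|X_k|+o(q),\label{N}\\
X_k=-\tilde P_k+o(q)\ \text{ if }\theta_k=1,\qquad X_k=P_k+\int\phi\e^2+o(q)\ \text{ if }\theta_k=0,\label{X}\\
|X|\lesssim q\lesssim|X|+\delta^{1-\gamma}+\lambda\xi^{-3/2},\label{q}\\
\frac{\dd Y_k}{\dd\xi}\ge\lambda^{-1-2\theta_k}e^{-(1+\gamma)z_k}-q^{100}-C\theta_k\xi^{-3}.\label{mono}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{conv} and the conservation of mass, $M_K=0$. Hence $\|\e\|_{L^2}^2\lesssim q$. Expanding $Y_k$ around the bubbles gives the second part of \eqref{X}. For $\theta_k=1$, it gives
\begin{equation}\label{X1}
X_k=-\tilde P_k+O(\lambda^2\|\partial_x\e\|_{L^2}^2+\Nl^2)+o(q).
\end{equation}

Let $k$ be wide. Since $M_k\to0$ and $\lambda$ is non-increasing, Lemma~\ref{le:wide}(i) gives $M_k\le C\lambda^2\xi^{-2}$. It also shows that $H_k$ has a limit $H_k^\infty\in(-\infty,\infty]$, and that $H_k\le H_k^\infty+C\xi^{-2}$.

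If all these limits are non-positive, Lemma~\ref{le:wide}(ii) gives $\N^2=o(q)$. If one of them is positive, then \eqref{X1} and \eqref{prel} give $\lambda^2\lesssim q$. In both cases, using \eqref{prel} in the second one, we obtain $\lambda^2\|\partial_x\e\|_{L^2}^2+\Nl^2=o(q)$. This proves \eqref{X}, and \eqref{N} follows from Lemma~\ref{le:wide}(ii).

The system \eqref{X} is triangular in $p$, which gives \eqref{q}. Last, \eqref{mono} follows from Lemmas~\ref{le:wide}(i) and~\ref{le:narrow}(i), since $\N+\delta\lesssim q^{1/2}$ and $\lambda^{-3}\le q^{-12}$.
\end{proof}

By \eqref{N}, Lemma~\ref{le:L1} now reads
\begin{equation}\label{law}
\frac{\ell_k^{-5/2}p_k+o(q)}{\lambda^{1/2}}=-\sigma_k\frac{\dd J_k}{\dd\xi}+4m_0^2\Big(\frac{\dd w_k}{\dd\xi}+2\sigma_k\sum_{j<k}\sigma_j\chi(x_j)\frac{\dd w_j}{\dd\xi}\Big)+O\Big(\frac{\mathcal E}{r^{1/2}}\Big).
\end{equation}

\subsection{Polynomial decay}
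To integrate \eqref{mono} up to infinity, we need a decay rate for $q$.

\begin{proposition}\label{prop:decay}
We have $q\lesssim\xi^{-1/30}$.
\end{proposition}

\begin{proof}
For small $g>0$, we say that $(\xi_0,g)$ is \emph{admissible} if $\xi_0\ge g^{-30}$ and $q\le g$ on $[\xi_0,\infty)$. For any small $g$, such a $\xi_0$ exists. By \eqref{mono}, each $Y_k$ then decreases by at most $g^{30}$ on any subinterval of $[\xi_0,\infty)$ of length at most $(g/2)^{-30}$.

\textbf{Step 1.} Let $(\xi_0,g)$ be admissible, and let $I\subset[\xi_0,\infty)$ be an interval of length $g^{-30}$ on which $\lambda\ge g^5$. We claim that
\begin{equation}\label{quiet}
\min_Iq\le g^{13}.
\end{equation}

Let $G=\int_I\lambda^{-1/2}q\,\dd\xi$. We use \eqref{law} with $r=g^{-30}$, $\mathcal E=1$, and $\chi$ a fixed function of $(x-x_k)/r$. Since $|\frac{\dd}{\dd\xi}\chi(x_j)|\lesssim r^{-1}$, the terms containing $w_j$ have bounded integrals, by integration by parts. Hence, for every interval $I'\subset I$,
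\[
\Big|\int_{I'}\lambda^{-1/2}p_k\,\dd\xi\Big|\lesssim g^{-15}+o(G).
\]

For each $k$, we can split $I$ into two intervals, with $Y_k\le0$ on the first and $Y_k\ge-g^{30}$ on the second. By \eqref{X}, we deduce
\[
\int_I\lambda^{-1/2}|X_k|\,\dd\xi\lesssim g^{-15}+o(G)
\]
when $\theta_k=1$. By \eqref{N}, the same bound holds for $\int_I\lambda^{-1/2}\N^2\dd\xi$. It therefore also holds for $X_k$ when $\theta_k=0$.

Next, $|Y_k|\lesssim g^{-10}$ on $I$, so \eqref{mono} gives $\int_I\delta^{1+\gamma}\dd\xi\lesssim g^{-10}$. By H\"older's inequality, $\int_I\lambda^{-1/2}\delta^{1-\gamma}\dd\xi\lesssim g^{-14}$. From \eqref{q}, we obtain $G\lesssim g^{-15}$. Thus $\min_Iq\lesssim g^{15}$, which proves \eqref{quiet}.

\textbf{Step 2.} Let $(\xi_0,g)$ be admissible. Assume that $Y_k<g^2$ on $[\xi_0,\infty)$ whenever $\theta_k=1$. We claim that $(\xi_1,g/2)$ is admissible, where $\xi_1=\xi_0+(g/2)^{-30}$.

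We first show that $|X(\xi)|\lesssim g^{5/4}$ for all $\xi\ge\xi_1$. If $\lambda(\xi)<g^5$, this follows from $q\le\lambda^{1/4}$.

Otherwise, Step 1 gives $\xi_-\in[\xi-g^{-30},\xi]$ with $q(\xi_-)\le g^{13}$. Since $\lambda(\xi)\le\lambda(\xi_-)$, we deduce that $X_k(\xi)\ge-Cg^{13}$ for all $k$. For $\theta_k=1$, we have $X_k(\xi)\le g^2$ by assumption. There is also $\xi_+\in[\xi,\xi+g^{-30}]$ with $q(\xi_+)\le g^{5/4}$, either by Step 1 or because $\lambda(\xi_+)<g^5$. For $\theta_k=0$, this gives $X_k(\xi)\le Cg^{5/4}$.

Now we integrate \eqref{mono} on $[\xi,\xi+\lambda(\xi)]$, where $z_k$ and $\lambda$ vary by factors $1+o(1)$. We get $\delta^{1+2\gamma}\lesssim g^{5/4}$. By \eqref{q}, $q\lesssim g^{6/5}$ on $[\xi_1,\infty)$, which proves the claim.

\textbf{Step 3.} Conclusion. If Step 2 can be iterated indefinitely, the proposition follows. Otherwise, there are an admissible pair $(\xi_0,g)$ and an index $k$ with $\theta_k=1$ and $Y_k(\xi_0)\ge g^2$. Set $g_i=2^{-i}g$ and $\xi_{i+1}=\xi_i+g_{i+1}^{-30}$.

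Assume that $(\xi_j,g_j)$ is admissible for all $j\le i$. On $[\xi_i,\xi_{i+1}]$, we then have $Y_k\ge g^2-\sum_jg_j^{30}\ge g_i^2/2$. If $\lambda(\xi_{i+1})\ge g_i^5$, then $q\gtrsim g_i^{12}$ on this interval, which contradicts \eqref{quiet}. Hence $\lambda(\xi_{i+1})<g_i^5$. Since $q\le\lambda^{1/4}$, the pair $(\xi_{i+1},g_{i+1})$ is admissible. The proposition follows in this case too.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm}(ii)}
\textbf{Step 1.} Consequences of the decay. We now have $q^{100}\lesssim\lambda^2\xi^{-3}$. By \eqref{mono}, each $Y_k$ has a limit $Y_k^\infty\in(-\infty,\infty]$, which is zero if $\theta_k=0$. Moreover,
\begin{equation}\label{Xsign}
X_k\le\lambda^{2\theta_k}Y_k^\infty+o(q).
\end{equation}

We also claim that
\begin{equation}\label{small}
\int_\xi^\infty\lambda^{-1/2}\big(\delta^{1-\gamma}+\lambda\xi^{-3/2}\big)\dd\xi=o(\lambda^{1/2}).
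\end{equation}
This is clear for the second term. For the first one, we have
\[
\delta^{1-\gamma}\le\lambda\xi^{-3/2}+\delta^{1+\gamma}(\lambda\xi^{-3/2})^{-3\gamma}.
\]
On an interval where $\lambda$ and $\xi$ vary by at most a factor $2$, the estimate \eqref{mono} gives
\[
\int\lambda^{-1}\delta^{1+\gamma}\dd\xi\lesssim\sup q+\lambda^2\xi^{-2}\lesssim\lambda^{1/8}\xi^{-1/60}.
\]
Since $3\gamma<\frac18$ and $\frac92\gamma<\frac1{60}$, summing over the dyadic values of $\lambda$ and $\xi$ proves \eqref{small}.

From now on, we take $\chi=1-\phi_0$ in \eqref{law}. We apply Lemma~\ref{le:wide}(i) with a second choice of $\Phi_0$, equal to $1$ on the support of the derivative of the first one. The corresponding mass tends to zero, so it is $O(\lambda^2\xi^{-2})$. Hence $\mathcal E\lesssim\lambda/\xi$, and the last term of \eqref{law} is $\lambda^{-1/2}o(q)$. Therefore
\begin{equation}\label{law2}
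\frac{\ell_k^{-5/2}p_k+o(q)}{\lambda^{1/2}}=\sigma_k\frac{\dd}{\dd\xi}\Big(4m_0^2\Big(\sum_{j\le k}\sigma_jw_j+\sum_{j<k}\sigma_jw_j\Big)-J_k\Big),\qquad J_k^2\lesssim\xi\N^2 .
\end{equation}

\textbf{Step 2.} The limits vanish. If $\theta_k=1$, then $X_k$ eventually has a fixed sign up to $o(q)$. This follows from \eqref{Xsign} if $Y_k^\infty\le0$, and is clear otherwise. If $\theta_k=0$, then \eqref{X} and \eqref{Xsign} give $|X_k|\le-P_k+o(q)$. By \eqref{q}, there is thus a fixed linear form $\mathfrak l$ such that
\begin{equation}\label{lin}
q\lesssim\mathfrak l(p)+\delta^{1-\gamma}+\lambda\xi^{-3/2}.
\end{equation}

Let $G(\xi)=\int_{\xi_0}^\xi\lambda^{-1/2}q\,\dd\xi$, with $\xi_0$ large. From \eqref{small}--\eqref{lin} and $\N^2\lesssim q$, we obtain
\[
G\lesssim1+\Big(\xi\frac{\dd G}{\dd\xi}\Big)^{1/2}.
\]
If $G$ were unbounded, then $\frac{\dd}{\dd\xi}(-1/G)\gtrsim1/\xi$ for large $\xi$, which is impossible. Hence
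\[
F(\xi):=\int_\xi^\infty\lambda^{-1/2}q\,\dd\xi<\infty .
\]

If $Y_k^\infty\ne0$ for some $k$, then $q\gtrsim\lambda^2$, and $F\gtrsim\int^\infty\lambda^{-1/2}\dd t=\infty$. So all the limits vanish. In particular, $2E(u)=Y_K^\infty=0$. By Lemma~\ref{le:wide}(ii), \eqref{X} and \eqref{Xsign},
\begin{equation}\label{last}
\N^2=o(q),\qquad \tilde P_k\ge-o(q)\quad\text{if }\theta_k=1 .
\end{equation}

\textbf{Step 3.} Conclusion. Set $\Omega_k=\sum_{j\le k}\sigma_j\ell_j^{1/2}$ and $\mathcal S=\lambda^{1/2}+F+(\xi q)^{1/2}$. Since $F$ is finite, $\xi q$ tends to zero along a sequence, and so do the $J_k$. Integrating \eqref{law2} up to infinity, we obtain
\[
\int_\xi^\infty\lambda^{-1/2}\ell_k^{-2}p_k\,\dd\xi=-4m_0^2(\Omega_k^2-\Omega_{k-1}^2)\lambda^{1/2}+o(\mathcal S).
\]
With \eqref{lin} and \eqref{small}, this gives $F\lesssim\lambda^{1/2}+o(\mathcal S)$. Summing over the bubbles, it also gives
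\[
\int_\xi^\infty\lambda^{-1/2}\tilde P_k\,\dd\xi=-4m_0^2\Omega_k^2\lambda^{1/2}+o(\mathcal S).
\]

Suppose that $\theta_k=1$ and $\Omega_k\neq0$ for some $k$. By \eqref{last}, $\lambda^{1/2}=o(\mathcal S)$. It follows that $\lambda^{1/2}+F=o((\xi q)^{1/2})$. For large $\xi$, we therefore have
\[
-\xi\frac{\dd F}{\dd\xi}=\frac{\xi q}{\lambda^{1/2}}\ge\frac{(\lambda^{1/2}+F)^2}{\lambda^{1/2}}\ge\lambda^{1/2}+F .
\]
That is, $-\frac{\dd}{\dd\xi}(\xi F)\ge\lambda^{1/2}$, and so $\int^\infty\lambda^{1/2}\dd\xi<\infty$. But $u$ is global, so $\int^\infty\lambda^2\dd\xi=\int^\infty\dd t=\infty$. This is a contradiction. We have proved that
\[
\Omega_k\ne0\ \Longrightarrow\ \theta_k=0\ \Longrightarrow\ k<K,\quad \ell_{k+1}=\ell_k,\quad \sigma_{k+1}=-\sigma_k .
\]

Finally, let $k\le K$ be odd with $\Omega_{k-1}=0$, as is the case for $k=1$. Then $\Omega_k\ne0$. Hence $k<K$, $\ell_{k+1}=\ell_k$, $\sigma_{k+1}=-\sigma_k$ and $\Omega_{k+1}=0$. By induction, this holds for every odd $k\le K$, and in particular $K$ is even. The proof of Theorem~\ref{thm} is complete.\qed

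\begin{thebibliography}{99}

\bibitem{CM1} V. Combet and Y. Martel, Sharp asymptotics for the minimal mass blow up solution of the critical gKdV equation, \emph{Bull. Sci. Math.} 141 (2017), 20--103.

\bibitem{CM2} V. Combet and Y. Martel, Construction of multibubble solutions for the critical gKdV equation, \emph{SIAM J. Math. Anal.} 50 (2018), 3715--3790.

\bibitem{CMM} R. C\^ote, Y. Martel and F. Merle, Construction of multi-soliton solutions for the $L^2$-supercritical gKdV and NLS equations, \emph{Rev. Mat. Iberoam.} 27 (2011), 273--302.

\bibitem{Je} J. Jendrej, Dynamics of strongly interacting unstable two-solitons for generalized Korteweg-de Vries equations, arXiv:1802.06294.

\bibitem{JKL} J. Jendrej, M. Kowalczyk and A. Lawrie, Dynamics of strongly interacting kink-antikink pairs for scalar fields on a line, \emph{Duke Math. J.} 171 (2022), 3643--3705.

\bibitem{Kato} T. Kato, On the Cauchy problem for the (generalized) Korteweg-de Vries equation, \emph{Adv. Math. Suppl. Stud.} 8 (1983), 93--128.

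\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, Well-posedness and scattering results for the generalized Korteweg-de Vries equation via the contraction principle, \emph{Comm. Pure Appl. Math.} 46 (1993), 527--620.

\bibitem{LY1} Y. Lan and X. Yuan, Construction of two-bubble blow-up solutions for the mass-critical gKdV equations, arXiv:2602.17457.

\bibitem{LY2} Y. Lan and X. Yuan, Construction of three-solitons with logarithmic distance for the mass-critical gKdV equations, arXiv:2609.08085.

\bibitem{Ma} Y. Martel, Asymptotic $N$-soliton-like solutions of the subcritical and critical generalized Korteweg-de Vries equations, \emph{Amer. J. Math.} 127 (2005), 1103--1140.

\bibitem{MM} Y. Martel and F. Merle, Stability of blow-up profile and lower bounds for blow-up rate for the critical generalized KdV equation, \emph{Ann. of Math.} 155 (2002), 235--280.

\bibitem{MMR1} Y. Martel, F. Merle and P. Rapha\"el, Blow up for the critical generalized Korteweg-de Vries equation. I: Dynamics near the soliton, \emph{Acta Math.} 212 (2014), 59--140.

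\bibitem{MMR2} Y. Martel, F. Merle and P. Rapha\"el, Blow up for the critical gKdV equation. II: Minimal mass dynamics, \emph{J. Eur. Math. Soc.} 17 (2015), 1855--1925.

\bibitem{MMR3} Y. Martel, F. Merle and P. Rapha\"el, Blow up for the critical gKdV equation III: exotic regimes, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 14 (2015), 575--631.

\bibitem{MMT} Y. Martel, F. Merle and T.-P. Tsai, Stability and asymptotic stability in the energy space of the sum of $N$ solitons for subcritical gKdV equations, \emph{Comm. Math. Phys.} 231 (2002), 347--373.

\bibitem{MP} Y. Martel and D. Pilod, Continuum of finite point blowup rates for the critical generalized Korteweg-de Vries equation, arXiv:2601.20801.

\bibitem{MR} Y. Martel and P. Rapha\"el, Strongly interacting blow up bubbles for the mass critical nonlinear Schr\"odinger equation, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 51 (2018), 701--737.

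\bibitem{Ng} T. V. Nguyen, Strongly interacting multi-solitons with logarithmic relative distance for the gKdV equation, \emph{Nonlinearity} 30 (2017), 4614--4648.

\end{thebibliography}

\end{document}
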